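\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in,centering]{geometry}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\title[Exceptional cycles over gentle algebras via a trace form]
{Exceptional cycles over gentle algebras \\ via a trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P. Guo and P. Zhang classified the exceptional cycles in $K^b(A\mbox{-}{\rm proj})$ for a gentle algebra $A$, apart from the exceptional $1$-cycles given by band complexes. We give a short proof of their theorem. The algebra $A$ is a subalgebra of half the dimension in a product $M$ of matrix algebras, and a signed trace identifies $M/A$ with a twist of $A^*$. Hence every perfect complex $X$ lies in a triangle $X\to B(X)\to S(X)\to X[1]$, where $S$ is the Serre functor and $B(X)$ is a sum of shifts of simple $M$-modules. The classification follows by asking when this triangle splits. No basis of morphisms between string complexes, no surface model, and no information on the shape of the characteristic components is needed.
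\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{} Exceptional cycles were defined by N. Broomhead, D. Pauksztello and D. Ploog \cite{BPP}. They generalize spherical objects and, like them, give rise to autoequivalences. Such cycles were found at the mouths of Auslander-Reiten components of derived-discrete algebras in \cite[5.1]{BPP}. P. Guo and P. Zhang \cite[Theorem 1.4]{GZ} then proved a classification for all gentle algebras.

Their proof analyses the basis of chain maps of K. K. Arnesen, R. Laking and D. Pauksztello \cite{ALP} case by case. It also uses G. Bobi\'nski's description \cite{B} of the Auslander-Reiten triangles of string complexes, the cones of irreducible maps, and structure theorems for Auslander-Reiten components. The surface model \cite{OPS}, \cite{O} offers a geometric view of the same objects as boundary segments, but its description of morphisms again rests on \cite{ALP}. The purpose of this paper is to replace all of this by one short exact sequence of bimodules.

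\subsection{} We fix an algebraically closed field $k$ and a finite-dimensional gentle algebra $A=kQ/I$, with $Q$ connected and $A\ne k$. Modules are finitely generated left modules, and $(-)^*=\Hom_k(-,k)$. We identify $\T=K^b(A\mbox{-}{\rm proj})$ with the category of perfect complexes in $\mathcal D^b(A)$; it is a Krull-Schmidt category. The algebra $A$ is Gorenstein \cite{GR}. Hence $A^*$ is perfect and $S=A^*\otimes_A-$ is a Serre functor of $\T$, that is, a triangle autoequivalence with $\Hom(X,Y)\cong\Hom(Y,S(X))^*$ \cite{H2}. The Auslander-Reiten translate is $\tau=S[-1]$.

Put $\Hom^\bullet(X,Y)=\bigoplus_s\Hom(X,Y[s])[-s]$, a finite-dimensional graded space. We write $X\sim Y$ if $Y\cong X[s]$ for some $s$. If $X\neq 0$, then $s$ is unique, because $X$ has bounded cohomology.

\subsection{} Each permitted thread $t$ of $A$ defines a uniserial module $V_t$ (see Subsection \ref{matrix}). We call the complexes $V_t[s]$, $s\in\mathbb Z$, the {\it thread objects}, and denote the set of their isomorphism classes by $\V$. Our tool is the following triangle.

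\begin{Thm}\label{triangle}
The thread objects belong to $\T$, and each $X\in\T$ lies in a distinguished triangle
$$X\longrightarrow B(X)\longrightarrow S(X)\stackrel{w_X}\longrightarrow X[1],\qquad B(X)=\bigoplus_{U\in\V}U^{\oplus\dim\Hom(X,U)}.$$
If $X$ is indecomposable, then $w_X=0$ if and only if $X\in\V$.
\end{Thm}

Write $\delta(X,Y)=1$ if $X\cong Y$, and $\delta(X,Y)=0$ otherwise.

\begin{Cor}\label{hom}
The functor $S$ permutes $\V$, and for $X,U\in\V$ one has
$$\dim\Hom(X,U)=\delta(X,U)+\delta(S(X),U).$$
\end{Cor}

Both statements are proved in Section 3. The thread objects turn out to be the string complexes at the mouth, so Corollary \ref{hom} recovers \cite[Theorem 1.2]{GZ}.

\subsection{} We use the terminology of \cite{GZ}. An indecomposable object is {\it at the mouth} if the Auslander-Reiten triangle ending at it has an indecomposable middle term. A component $C$ of the Auslander-Reiten quiver of $\T$ is {\it characteristic} if some string complex is at its mouth. For $X$ at the mouth of such a $C$, let $n\ge1$ be minimal with $\tau^nX\sim X$, and write $\tau^nX\cong X[m-n]$. The pair $(n,m)$ is the {\it {\rm AG}-invariant} of $C$ (compare \cite{AAG}). We check in Section 4 that it exists and does not depend on $X$. Exceptional cycles and the relation $\approx$ are recalled in Subsection \ref{cycles}.

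\begin{Thm}[Guo-Zhang]\label{main}
Assume that the underlying graph of $Q$ is not of type $A_3$.

\vskip3pt
$(1)$ If $X$ is at the mouth of a characteristic component $C$ with {\rm AG}-invariant $(n,m)$, then $(X,\tau X,\dots,\tau^{n-1}X)$ is an exceptional cycle, and up to $\approx$ it is the only one in $C$.

\vskip3pt
$(2)$ Up to $\approx$, every exceptional $n$-cycle in $\T$ with $n\ge2$ arises as in $(1)$.

\vskip3pt
$(3)$ All terms of all exceptional cycles in $\T$ are indecomposable and at the mouth. The string complexes which are exceptional $1$-cycles are exactly the objects at the mouths of the characteristic components with {\rm AG}-invariant of the form $(1,d)$, and such an object is $d$-Calabi-Yau. A band complex which is an exceptional $1$-cycle lies at the mouth of a homogeneous tube.
\end{Thm}

The proof is in Section 5. The idea is that the axioms of an exceptional cycle leave almost no room for $w_X$ to be non-zero. Besides general facts on triangulated categories and the Gorenstein property, we quote two results, both also used in \cite{GZ}: the list of indecomposable objects \cite{BM}, and the fact that band complexes form homogeneous tubes \cite{B}. The second serves only for the assertions about band complexes in $(3)$. The result \cite[Theorem 1.1]{GZ} on general triangulated categories is neither used nor reproved.

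\subsection{} Several ingredients have earlier sources. The realization of $A$ by glued triangular matrices is that of I. Burban and Yu. Drozd \cite[Section 2]{BD}, with the trivial threads added. Our signs are a form of the sign functions of \cite{BR}, and a duality twisted by an involution occurs in W. Gnedin's work on ribbon graph orders \cite{G}. Theorem \ref{triangle} is an elementary counterpart of the relative Calabi-Yau structure on the topological Fukaya category of a framed surface, due to C. Brav and T. Dyckerhoff \cite[Theorem 7.2]{BrD}. The principle that such a structure compares the Serre functor with the identity is well known; see \cite{KPS}, \cite{C}. We use no result from that theory. What is contributed here is the direct construction of the triangle from a trace, and the deduction of Theorem \ref{main} from it.

\section{\bf Preliminaries}

\subsection{Exceptional cycles}\label{cycles}
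Following \cite{BPP}, a sequence $(E_1,\dots,E_n)$ in $\T$ with $n\ge2$, indexed modulo $n$, is an {\it exceptional $n$-cycle} if for all $i$ and $j$:

\vskip3pt
(E1) \ $\Hom^\bullet(E_i,E_i)\cong k$;

(E2) \ $S(E_i)\sim E_{i+1}$;

(E3) \ $\Hom^\bullet(E_i,E_j)=0$ whenever $j\not\equiv i,\,i+1$.
\vskip3pt

\noindent By (E1), each $E_i$ is indecomposable. An {\it exceptional $1$-cycle} is an object $E$ such that, for some integer $d$, one has $S(E)\cong E[d]$ (that is, $E$ is {\it $d$-Calabi-Yau}) and $\Hom^\bullet(E,E)\cong k\oplus k[-d]$. Two cycles are related by $\approx$ if, up to isomorphism, one is obtained from the other by a rotation and by shifting each term separately.

\subsection{Gentle algebras as matrix algebras}\label{matrix}
Paths are composed from right to left. That $A$ is gentle means the following. The ideal $I$ is generated by paths of length two. At each vertex at most two arrows start and at most two arrows end. Each arrow extends, on each side, to at most one path of length two in $I$ and to at most one path of length two outside $I$.

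Since $\dim A<\infty$, each arrow occurs exactly once in exactly one maximal non-zero path. A path of length $l$ has $l+1$ {\it places}. These are its successive visits to vertices, ordered from its start to its end. The number of places over a vertex $x$, in all the maximal paths together, is
$$\#\{\text{arrows ending at }x\}+\#\{\text{arrows starting at }x\}-\#\{\text{non-zero paths }\beta\alpha\text{ with middle vertex }x\}.$$
If two arrows end at $x$, then each arrow starting at $x$ has a non-zero product with exactly one of them, so this number is $2$. The same holds if two arrows start at $x$. In the remaining cases it is $1$ or $2$, as $x$ is not isolated. Whenever it is $1$, we add the trivial path at $x$, with its single place, to the maximal paths. The resulting set $\Theta$ is the set of {\it permitted threads} of \cite{AAG}.

Now exactly two places lie over each vertex. For a place $i$, let $x(i)$ be its vertex and $\bar\imath$ the other place over $x(i)$. Counting places gives
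\begin{equation}\label{count}
2|Q_0|=|Q_1|+|\Theta|.
\end{equation}
For places $i<j$ of one thread, let $p_{ji}$ be the subpath from $i$ to $j$. This lists each non-zero path of positive length once. One has $p_{hj}p_{ji}=p_{hi}$, and all other products of two such paths vanish.

For $t\in\Theta$, let $V_t$ be the vector space with a basis $v_i$ indexed by the places of $t$. Put
$$V=\bigoplus_{t\in\Theta}V_t,\qquad M=\prod_{t\in\Theta}\End_k(V_t),$$
and let $u_{ji}\in M$ be the matrix unit sending $v_i$ to $v_j$. Then
$$p_{ji}\mapsto u_{ji},\qquad e_{x(i)}\mapsto u_{ii}+u_{\bar\imath\bar\imath}$$
identifies $A$ with the subalgebra of lower triangular matrices $a\in M$ with $a_{ii}=a_{\bar\imath\bar\imath}$ for all $i$. In particular,
\begin{equation}\label{half}
\dim M=2\dim A.
\end{equation}
Each $V_t$ is thus an $A$-module. It is generated by its first basis vector, so it is a quotient of some $Ae_x$ and is indecomposable. The $V_t$ are pairwise non-isomorphic: an arrow acts non-trivially on $V_t$ exactly when it occurs in $t$, and the trivial threads give simple modules at different vertices.

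\subsection{String complexes and band complexes}\label{strings}
We express the definitions of \cite{BM}, \cite{B} in terms of places. A homotopy letter is a path $p_{ji}$ or its formal inverse, so it leads from one place of a thread to another. Two letters are composable when one ends at a place $i$ and the next starts at $\bar\imath$. (For two letters of the same direction, this says that the product of the paths is zero. For letters of opposite directions, it says that the two arrows which meet are different.)

A {\it homotopy string} is therefore a sequence of places $(i_0,\dots,i_l)$, $l\ge0$, such that $\bar\imath_{r-1}$ and $i_r$ are distinct places of one thread for $1\le r\le l$. Let $p_r$ be the path between these two places, and put $P_r=Ae_{x(i_r)}$. Right multiplication by $p_r$ is a map $P_r\to P_{r-1}$ if $\bar\imath_{r-1}<i_r$, and a map $P_{r-1}\to P_r$ otherwise. Choose degrees $d_r$ for the $P_r$ so that all these maps have degree $1$. Then $\bigoplus_rP_r$, with the sum of these maps as differential, is a {\it string complex}.

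A {\it band complex} is defined in the same way from a cyclic sequence $(i_r)_{r\in\mathbb Z/l}$ which is not a proper power and for which such degrees exist. Here each $P_r$ is replaced by $P_r\otimes k^q$. One of the maps $p_r$ is tensored with an invertible Jordan block $J$ of size $q$, and the others with the identity. We call $q$ the {\it multiplicity}.

\begin{Thm}\label{known}
$(1)$ {\rm(\cite{BM})} Up to isomorphism, the indecomposable objects of $\T$ are the string complexes and the band complexes.

$(2)$ {\rm(\cite[Main Theorem]{B})} Each band complex lies in a homogeneous tube, and those of multiplicity one are at the mouth.
\end{Thm}

\subsection{Auslander-Reiten triangles and exceptional sequences}\label{general}
Each indecomposable $X\in\T$ has an Auslander-Reiten triangle
$$\tau X\longrightarrow Z\longrightarrow X\stackrel{h}\longrightarrow S(X)$$
(\cite{H1}, \cite[I.2]{RV}). Here $h\ne0$, and $gh=0$ for each morphism $g$ out of $S(X)$ which is not a split monomorphism. In the Auslander-Reiten quiver, the indecomposable summands of $Z$ are both the immediate predecessors of $X$ and the immediate successors of $\tau X$.

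A sequence $(F_1,\dots,F_r)$ in $\T$ is an {\it exceptional sequence} if $\Hom^\bullet(F_i,F_i)\cong k$ and $\Hom^\bullet(F_j,F_i)=0$ for $j>i$. Let $\mathcal X$ be the triangulated subcategory that it generates. By \cite[Theorem 3.2]{Bon}, each $Y\in\T$ lies in a distinguished triangle
\begin{equation}\label{bondal}
Y'\longrightarrow Y\longrightarrow Y''\longrightarrow Y'[1],\qquad Y''\in\mathcal X,\quad \Hom^\bullet(Y',\mathcal X)=0.
\end{equation}

\section{\bf Proof of Theorem \ref{triangle} and Corollary \ref{hom}}

\subsection{} Choose signs $\varepsilon_i=\pm1$ with $\varepsilon_{\bar\imath}=-\varepsilon_i$, and put $\varepsilon=\sum_i\varepsilon_iu_{ii}\in M$. Then $\varepsilon^2=1$, and $\sigma(a)=\varepsilon a\varepsilon$ is an automorphism of $A$ with
$$\sigma(e_x)=e_x,\qquad \sigma(p_{ji})=\varepsilon_i\varepsilon_j\,p_{ji}.$$
For a module, bimodule or complex $N$, let ${}_\sigma N$ denote $N$ with its left action twisted by $\sigma$.

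\begin{Lem}\label{sequence}
There is an exact sequence of $A$-bimodules
$$0\longrightarrow A\longrightarrow M\stackrel{\varphi}\longrightarrow{}_\sigma(A^*)\longrightarrow0,\qquad \varphi(\mu)(c)=\tr(\varepsilon\mu c),$$
where $\tr$ is the trace on $V$.
\end{Lem}

\begin{proof}
For $a,a',c\in A$ and $\mu\in M$, the identity $\varepsilon a=\sigma(a)\varepsilon$ gives
$$\varphi(a\mu a')(c)=\tr(\varepsilon\mu a'c\,\sigma(a))=\big(\sigma(a)\varphi(\mu)a'\big)(c).$$
So $\varphi$ is a bimodule map. It is surjective, because the trace form on $M$ is non-degenerate and $\varepsilon$ is invertible. For $a\in A$ one has $\tr(\varepsilon a)=\sum_i\varepsilon_ia_{ii}=0$, since the terms for $i$ and $\bar\imath$ cancel. Hence $A\subseteq\ker\varphi$, and equality holds by \eqref{half}.
\end{proof}

\subsection{} The twist does not change isomorphism classes.

\begin{Lem}\label{twist}
One has ${}_\sigma X\cong X$ for each $X\in\T$.
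\end{Lem}

\begin{proof}
By Theorem \ref{known}(1) we may take $X$ to be a string or band complex. The isomorphisms $\sigma\colon Ae_x\to{}_\sigma(Ae_x)$ identify ${}_\sigma X$ with the complex obtained from $X$ by replacing each $p_r$ by $\sigma(p_r)=-\varepsilon_{i_{r-1}}\varepsilon_{i_r}p_r$. Since $d_r-d_{r-1}=\pm1$, multiplication by $(-1)^{d_r}\varepsilon_{i_r}$ on the $r$-th summand is an isomorphism from this complex to $X$.
\end{proof}

\subsection{Proof of Theorem \ref{triangle}}
As $A^*$ is perfect, Lemma \ref{sequence} shows that the left module $M$ is perfect. So are its direct summands $V_t$.

Let $X$ be a bounded complex of projective modules. Tensoring the sequence of Lemma \ref{sequence} with $X$ gives an exact sequence of complexes
$$0\longrightarrow X\longrightarrow M\otimes_AX\longrightarrow{}_\sigma S(X)\longrightarrow0,$$
and hence a distinguished triangle. Its third term is isomorphic to $S(X)$ by Lemma \ref{twist}. Since $M\cong\bigoplus_tV_t\otimes_kV_t^*$ as a bimodule, the middle term is
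$$M\otimes_AX\ \cong\ \bigoplus_tV_t\otimes_k(V_t^*\otimes_AX)\ \cong\ \bigoplus_tV_t\otimes_k\Hom_A(X,V_t)^*.$$
The complex of vector spaces $\Hom_A(X,V_t)^*$ is homotopy equivalent to its cohomology, which is $\Hom(X,V_t[s])^*$ in degree $-s$. Thus $M\otimes_AX\cong B(X)$.

If $X$ is indecomposable and $w_X=0$, then $X$ is a summand of $B(X)$, so $X\in\V$. Conversely, let $\pi\colon X\to V_t[s]$ be a quasi-isomorphism. Since $V_t$ is an $M$-module, $\pi$ factors as
$$X\longrightarrow M\otimes_AX\longrightarrow V_t[s],$$
where the second map is $\mu\otimes y\mapsto\mu\,\pi(y)$. So the first map is a split monomorphism in $\mathcal D^b(A)$, and $w_X=0$. \hfill$\square$

\subsection{Proof of Corollary \ref{hom}}
For $X\in\V$ the triangle splits, so $B(X)\cong X\oplus S(X)$. Hence $S(X)\in\V$, and the formula follows by comparing the multiplicities of $U$ on the two sides. The equivalence $S$ induces an injection of the finite set $\V/{\sim}$ into itself. So it permutes $\V/{\sim}$, and therefore $\V$. \hfill$\square$

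\section{\bf Characteristic components of $K^b(A\mbox{-}{\rm proj})$}

\subsection{The number of summands of $B(X)$}
Put $b(X)=\dim\Hom^\bullet(X,V)$. This is the number of indecomposable summands of $B(X)$.

\begin{Lem}\label{ends}
One has $b(X)=2$ for a string complex $X$, and $b(X)=0$ for a band complex $X$. In particular, the thread objects are string complexes.
\end{Lem}

\begin{proof}
We compute the cohomology of $\Hom_A(X,V)$. For a string complex, $\Hom_A(P_r,V)=e_{x(i_r)}V$ is the sum of two lines $L_r$ and $\bar L_r$, spanned by the basis vectors at the places $i_r$ and $\bar\imath_r$. The path $p_r$ acts on $V$ as a matrix unit. Its contribution to the differential is therefore an isomorphism between $\bar L_{r-1}$ and $L_r$, and is zero on the other lines. So the complex is the direct sum of $L_0$, $\bar L_l$ and $l$ acyclic two-term complexes. For a band complex all the lines, tensored with $k^q$, are paired off by isomorphisms. Finally, $b(U)\ne0$ for $U\in\V$.
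\end{proof}

\subsection{The objects at the mouth}

\begin{Lem}\label{spread}
Let $\mathcal U\subseteq\V$ be closed under $\tau^{\pm1}$ and under shifts. If $\Hom(Y,\mathcal U)=0$ for one object $Y$ of an Auslander-Reiten component, then the same holds for all objects of that component.
\end{Lem}

\begin{proof}
The class of objects $Y$ with $\Hom(Y,\mathcal U)=0$ is closed under $\tau^{\pm1}$, extensions and direct summands. So together with an indecomposable $Y$ it contains all neighbours of $Y$.
\end{proof}

Take $\mathcal U=\V$ and use Lemma \ref{ends}. It follows that a component containing a string complex consists of string complexes. The next statement is a form of \cite[Corollary 6.3]{B}; we include a proof.

\begin{Prop}\label{mouth}
A string complex $X$ is at the mouth if and only if $X\in\V$.
\end{Prop}

\begin{proof}
Apply $\Hom^\bullet(-,V)$ to the Auslander-Reiten triangle $\tau X\to Z\to X\stackrel h\to S(X)$. Let $\rho$ be the rank of the map $\Hom^\bullet(S(X),V)\to\Hom^\bullet(X,V)$ induced by $h$. Both spaces have dimension $2$, since $S$ permutes $\V$. Hence $b(Z)=4-2\rho$.

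For $U\in\V$ and $g\colon S(X)\to U$, one has $gh\ne0$ exactly when $g$ is an isomorphism. As $\End(U)$ is local with residue field $k$, we get $\rho=1$ if $S(X)\in\V$, and $\rho=0$ otherwise. So $b(Z)=2$ if $X\in\V$, and $b(Z)=4$ otherwise. The indecomposable summands of $Z$ are string complexes, so there are $b(Z)/2$ of them.
\end{proof}

\subsection{The AG-invariant}

\begin{Prop}\label{orbit}
Let $X$ and $Y$ be at the mouth of a characteristic component $C$. Then $X,Y\in\V$, and $Y\sim\tau^rX$ for some $r$. The {\rm AG}-invariant of $C$ is well defined.
\end{Prop}

\begin{proof}
As $C$ consists of string complexes, $X,Y\in\V$ by Proposition \ref{mouth}. Let $\mathcal U$ consist of the thread objects which are not of the form $\tau^rX[s]$. Corollary \ref{hom} gives $\Hom(X,\mathcal U)=0$. By Lemma \ref{spread}, $\Hom(Y,\mathcal U)=0$, so $Y\notin\mathcal U$.

Since $\tau$ permutes the finite set $\V/{\sim}$, the pair $(n,m)$ attached to $X$ exists. It does not change when $X$ is replaced by $\tau^rX[s]$.
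\end{proof}

\section{\bf Proof of Theorem \ref{main}}

The hypothesis on the graph of $Q$ is not needed until Subsection \ref{final}.

\subsection{The cycle through a thread object}

\begin{Lem}\label{standard}
Let $X\in\V$, and let $n\ge1$ be minimal with $\tau^nX\sim X$. Then $(X,\tau X,\dots,\tau^{n-1}X)$ is an exceptional cycle. Any exceptional cycle $(E_1,\dots,E_l)$ with $E_1\sim\tau^rX$ for some $r$ is related to it by $\approx$.
\end{Lem}

\begin{proof}
One has $\tau^iX\sim\tau^jX$ exactly when $i\equiv j$ modulo $n$. Suppose $n\ge2$. By Corollary \ref{hom}, $\Hom^\bullet(\tau^iX,\tau^jX)$ has dimension $1$ if $j\equiv i$ or $j\equiv i+1$, and vanishes otherwise. This gives (E1) and (E3), and (E2) holds because $S=\tau[1]$. If $n=1$, then $S(X)\cong X[m]$ for some $m$, and Corollary \ref{hom} gives $\Hom^\bullet(X,X)\cong k\oplus k[-m]$.

For the second claim, note that $E_i\sim\tau^{r+i-1}X$ and $\tau^lE_1\sim E_1$. So $n$ divides $l$, and it suffices to exclude $n<l$. If $1=n<l$, then $\dim\Hom^\bullet(E_1,E_1)=2$, contrary to (E1). If $2\le n<l$, then $E_{n+1}\sim E_1$ with $3\le n+1\le l$, contrary to (E3).
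\end{proof}

\subsection{Exceptional $1$-cycles}

\begin{Lem}\label{one}
An exceptional $1$-cycle $E$ is a thread object or a band complex of multiplicity one.
\end{Lem}

\begin{proof}
Let $S(E)\cong E[d]$ and $\Hom^\bullet(E,E)\cong k\oplus k[-d]$.

Suppose that $E=E'\oplus E''$ with both summands non-zero. Their identity maps then span $\Hom^\bullet(E,E)$. So $d=0$, both summands are indecomposable, $\Hom^\bullet(E',E')\cong k$, and $\Hom(E',E'')=0$. Now $S(E')$ is isomorphic to $E'$ or $E''$, and $\Hom(E',S(E'))\ne0$, so $S(E')\cong E'$. Therefore $w_{E'}\in\Hom(E',E'[1])=0$, and $E'\in\V$ by Theorem \ref{triangle}. But then $\dim\End(E')=2$ by Corollary \ref{hom}, a contradiction. Thus $E$ is indecomposable.

Assume $E\notin\V$. Then $w_E\colon E[d]\to E[1]$ is non-zero, so $1-d\in\{0,d\}$, which forces $d=1$. Hence $\End(E)=k$ and $w_E$ is invertible. So $B(E)=0$, and $E$ is a band complex by Lemma \ref{ends}.

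If its multiplicity were at least $2$, the nilpotent part of $J$, acting on each $P_r\otimes k^q$, would be a nilpotent chain endomorphism of $E$ whose image is not contained in the radical. Such a map is not null-homotopic, because the differential has its image in the radical. This contradicts $\End(E)=k$.
\end{proof}

\subsection{Exceptional $2$-cycles}

\begin{Lem}\label{two}
If $(E,F)$ is an exceptional cycle and $E\notin\V$, then the underlying graph of $Q$ is of type $A_3$.
\end{Lem}

\begin{proof}
By (E2), $S^2(E)\sim E$. So (E1) and Serre duality show that $\Hom^\bullet(E,E)$, $\Hom^\bullet(E,S(E))$ and $\Hom^\bullet(S(E),E)$ are one-dimensional. If $B(E)=0$, then $S(E)\cong E[1]$ and so $\Hom(E,E[1])\ne0$, contrary to (E1). By Lemma \ref{ends} and Theorem \ref{triangle} we therefore have a triangle
\begin{equation}\label{tri}
E\longrightarrow B\longrightarrow S(E)\stackrel{w}\longrightarrow E[1],\qquad B=U\oplus U',\quad U,U'\in\V,\quad w\ne0,
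\end{equation}
in which $\Hom(E,U)$ and $\Hom(E,U')$ are non-zero.

\vskip3pt
{\bf Step 1.} {\it One has $|\Theta|\ge4$, and $(E,U,U')$ is an exceptional sequence.}

Applying $\Hom^\bullet(E,-)$ to \eqref{tri} gives $\dim\Hom^\bullet(E,B)\le2$. If $U\sim U'$, the definition of $B(E)$ would give $\dim\Hom^\bullet(E,U)=2$, and then $\dim\Hom^\bullet(E,B)=4$. So $U\not\sim U'$.

Next apply $\Hom^\bullet(-,E)$. The map $\Hom^\bullet(E[1],E)\to\Hom^\bullet(S(E),E)$ induced by $w$ is a non-zero map between one-dimensional spaces, so it is bijective. Hence $\Hom^\bullet(B,E)=0$, and by Serre duality $\Hom^\bullet(E,S(B))=0$. Consequently neither $S(U)$ nor $S(U')$ is a shift of $U$ or of $U'$. Thus $U$, $U'$, $S(U)$, $S(U')$ come from four different threads. Corollary \ref{hom} now gives $\Hom^\bullet(U,U)\cong k\cong\Hom^\bullet(U',U')$ and $\Hom^\bullet(U',U)=0$.

\vskip3pt
{\bf Step 2.} {\it One has $|Q_0|\le3$.}

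Let $\mathcal X$ be the triangulated subcategory generated by $E$, $U$ and $U'$, and let $\mathcal Y$ consist of the objects $Y$ with $\Hom^\bullet(Y,\mathcal X)=0$. By \eqref{tri}, $S(E)\in\mathcal X$. Applying $S$ to \eqref{tri} and using $S^2(E)\sim E$ gives $S(B)\in\mathcal X$. Serre duality then yields $\Hom^\bullet(E\oplus B,\mathcal Y)=0$, that is, $\Hom^\bullet(\mathcal X,\mathcal Y)=0$.

So the triangles \eqref{bondal} split, and each $Ae_x$ lies in $\mathcal X$ or in $\mathcal Y$. There are no non-zero morphisms between these subcategories in either direction, and $Q$ is connected. Hence all the $Ae_x$ lie in the same one. They generate $\T$, and $E\notin\mathcal Y$, so $\mathcal X=\T$. Therefore $K_0(\T)\cong\mathbb Z^{|Q_0|}$ is generated by three elements.

\vskip3pt
Finally, connectedness, \eqref{count} and Step 1 give
$$|Q_0|-1\ \le\ |Q_1|\ =\ 2|Q_0|-|\Theta|\ \le\ 2|Q_0|-4.$$
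With Step 2 this forces $|Q_0|=3$ and $|Q_1|=2$. A connected graph with three vertices and two edges is of type $A_3$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}
Let $(E_1,\dots,E_l)$ be an exceptional cycle. We claim:
\begin{equation}\label{claim}
\text{either $E_1\in\V$, or $l=1$ and $E_1$ is a band complex of multiplicity one.}
\end{equation}
For $l=1$ this is Lemma \ref{one}, and for $l=2$ it follows from Lemma \ref{two}. For $l\ge3$, (E3) gives $\Hom^\bullet(E_2,E_1)=0$. Since $S(E_1)\sim E_2$, we get $w_{E_1}=0$, so $E_1\in\V$ by Theorem \ref{triangle}.

\vskip3pt
$(1)$ By Proposition \ref{orbit}, $X\in\V$. So $(X,\tau X,\dots,\tau^{n-1}X)$ is an exceptional cycle by Lemma \ref{standard}, and it lies in $C$. Let $(E_1,\dots,E_l)$ be any exceptional cycle in $C$. As $C$ consists of string complexes, \eqref{claim} gives $E_1\in\V$. By Propositions \ref{mouth} and \ref{orbit}, $E_1\sim\tau^rX$ for some $r$. Uniqueness now follows from Lemma \ref{standard}.

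\vskip3pt
$(2)$ If $l\ge2$, then $E_1\in\V$ by \eqref{claim}. So $E_1$ is a string complex at the mouth, and its component is characteristic. Apply Lemma \ref{standard} with $X=E_1$.

\vskip3pt
$(3)$ After a rotation, \eqref{claim} applies to each term of a cycle. Thread objects are indecomposable, and they are at the mouth by Lemma \ref{ends} and Proposition \ref{mouth}. Band complexes of multiplicity one are at the mouths of homogeneous tubes by Theorem \ref{known}(2). This proves the first and the last assertion.

If a string complex $E$ is an exceptional $1$-cycle with $S(E)\cong E[d]$, then it is at the mouth, and $\tau E\cong E[d-1]$. So its component is characteristic with AG-invariant $(1,d)$. Conversely, an object $E$ at the mouth of such a component is a string complex with $S(E)\cong E[d]$, and it is an exceptional $1$-cycle by $(1)$. \hfill$\square$

\section{\bf Examples}

\begin{Ex}
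Let $A=k[x]/\langle x^2\rangle$. There is one thread, and both of its places lie over the unique vertex. So $M$ is the algebra of $2\times2$ matrices, and $V\cong A$. The triangle of Theorem \ref{triangle} for $X=A$ is the split triangle $A\to A\oplus A\to A\to A[1]$. Corollary \ref{hom} gives $\dim\End(A)=2$, and $A$ is an exceptional $1$-cycle at the mouth of a component with AG-invariant $(1,0)$.
\end{Ex}

\begin{Ex}
Let $A$ be the path algebra of $1\to2\to3$, and write $P(x)$, $I(x)$ and $L(x)$ for the indecomposable projective, indecomposable injective and simple modules at $x$. The four modules $V_t$ are $P(1)$, $L(1)$, $L(2)$ and $L(3)$, and they form an exceptional $4$-cycle when suitably ordered. For $X=P(2)$, Theorem \ref{triangle} gives the non-split triangle
$$P(2)\longrightarrow P(1)\oplus L(2)\longrightarrow I(2)\longrightarrow P(2)[1].$$
This is \eqref{tri} for the exceptional $2$-cycle $(P(2),I(2))$. As observed in \cite{GZ}, that cycle is not at the mouth, so type $A_3$ has to be excluded from Theorem \ref{main}.
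\end{Ex}

\end{document}
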